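\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nb}{\mathring\nabla}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathsf D}
\begin{document}
\title{An Open Set of Singularity-Free Cosmological Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An open set of initial data for the Einstein equations with an irrotational stiff fluid is constructed, all of whose developments are free of singularities. No symmetry is imposed, and the set contains models without any Killing vector. In each model the density is positive everywhere, the curvature invariants are bounded and the fluid contracts, bounces once and expands. The spacetimes are proven to be globally hyperbolic and causally geodesically complete towards the future and the past.
\end{abstract}
\noindent PACS {04.20.Dw, 04.20.Ex, 04.20.Ha, 98.80.Jk}

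\section{Introduction}

The singularity theorems \cite{HE} leave room for cosmological models with no beginning, as Senovilla's radiation-filled solution showed \cite{Seno}. Its causal geodesics are complete \cite{Chinea}, but in the larger family to which it belongs \cite{Ruiz} the regular members have measure zero. Stiff fluid examples came next \cite{Mars,FJ}. In \cite{FJ} Fern\'andez-Jambrina found a non-separable cylindrical model with two parameters, proved it complete and globally hyperbolic, and asked whether non-singular models can fill an open set in a reasonable topology.

The furthest advance on this question that we know of is due to Fern\'andez-Jambrina and Gonz\'alez-Romero \cite{FG1,FG2}. They gave sufficient conditions for the completeness of diagonal cylindrical stiff fluid spacetimes. The resulting families depend on free functions and contain open subsets of finite-dimensional spaces of polynomial data. However, they all keep two commuting Killing vectors, so that perturbations breaking the symmetry are not covered. The non-singular spherical models of \cite{Dadhich} contain an imperfect fluid.

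An irrotational stiff fluid is a massless scalar field with timelike gradient, and much is known about complete scalar field spacetimes. The stability theorem for Minkowski spacetime \cite{LR} does not provide fluids: there the field tends to the same constant at both ends of a timelike line, so its gradient cannot be timelike everywhere. Complete scalar field solutions with infinite mass have been obtained in spherical symmetry \cite{LOY,SW}, and stability at the borderline rate of decay has been proven in vacuum \cite{Shen}.

In this paper the question of \cite{FJ} is answered affirmatively for irrotational stiff fluids, with no symmetry assumption. We construct a bouncing model of infinite mass and prove that all nearby data yield singularity-free fluid spacetimes. We use Friedrich's conformal method \cite{Fri}, which H\"ubner extended to scalar fields with hyperboloidal data \cite{Hub}, in the form of wave equations \cite{Paetz,CHV}. At spatial infinity we use weighted energy estimates organized by scaling, as N\"utzi did for vacuum data approaching Kerr \cite{Nutzi}. The equations and estimates that we need are derived below.

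\section{The metric}

\subsection{Statement of the result}

The physical metric $\tilde g$ has signature $(-+++)$, and the field equations are
\begin{equation}\label{E}
\tilde R_{ab}=2\alpha\,\varphi_a\varphi_b,\qquad \tilde\Box\varphi=0,\qquad \varphi_a=\partial_a\varphi .
\end{equation}
The constant $\alpha>0$ only normalizes the potential $\varphi$. Where $d\varphi$ is timelike, these are the Einstein equations for an irrotational perfect fluid with
\begin{equation}
\mu=p=-\alpha\,\tilde g^{ab}\varphi_a\varphi_b,\qquad u_a=-(\alpha/\mu)^{1/2}\varphi_a .
\end{equation}
We call $\Theta$ the expansion of $u$. Initial data on $\mathbb R^3$ are sets $\DD=(h,K,\varphi,\Pi)$ formed by the induced metric, the second fundamental form, the potential and its normal derivative. They are subject to
\begin{equation}\label{con}
R[h]-|K|^2+({\rm tr}K)^2=2\alpha(\Pi^2+|d\varphi|^2),\qquad {\rm div}K-d\,{\rm tr}K=2\alpha\Pi\,d\varphi .
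\end{equation}
Every smooth solution of (\ref{con}) has a unique maximal globally hyperbolic development \cite{CBG}. With $\jp{x}=(1+|x|^2)^{1/2}$, we measure differences of data in Cartesian components by
\begin{equation}\label{norm}
\|\DD-\DD'\|=\sup_{x\in\mathbb R^3}\ \jp{x}^n\sum_{|\beta|\le7}|\partial^\beta(\DD-\DD')| .
\end{equation}
The balls of (\ref{norm}) define a topology on the set of all smooth solutions of (\ref{con}). They are also open in the Whitney $C^7$ topology.

\begin{theorem}
There are an integer $n$, a number $\epsilon>0$ and, for each $0<\alpha<\epsilon$, a smooth solution $\DD_\alpha$ of (\ref{con}) with the following property. If $\DD$ is any smooth solution of (\ref{con}) with $\|\DD-\DD_\alpha\|<\epsilon$, then in its maximal globally hyperbolic development:
\begin{enumerate}
\item[(a)] $d\varphi$ is timelike everywhere, so that the matter is a stiff fluid with $\mu=p>0$.
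\item[(b)] Every causal geodesic is complete in both directions.
\item[(c)] The scalar polynomial invariants of the Riemann tensor are bounded, and tend to zero at both ends of every inextendible causal curve.
\item[(d)] The range of $\varphi$ is $(-1,1)$ and its level sets, which are orthogonal to the fluid, are Cauchy surfaces.
\item[(e)] The set $\Theta=0$ is a spacelike Cauchy surface, with $\Theta<0$ to its past and $\Theta>0$ to its future.
\end{enumerate}
Moreover, there are data arbitrarily close to $\DD_\alpha$ whose developments have no non-zero Killing vector.
\end{theorem}

Throughout, $\alpha$ is small, and $C,c$ are positive constants independent of $\alpha$ and $\DD$ unless we say otherwise.

\subsection{The limit $\alpha=0$}

Consider the Einstein cylinder $g_0=-dT^2+d\rho^2+\sin^2\!\rho\,d\omega^2$, with $0\le\rho\le\pi$ and connection $\nb$, and put
\[
\sigma=\sin\frac\rho2,\qquad \tau=\sin\frac T2,\qquad \Omega_0=\cos T-\cos\rho=2(\sigma^2-\tau^2).
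\]
Minkowski spacetime is the region $|T|<\rho$ with metric $\Omega_0^{-2}g_0$. Its usual coordinates are $t=\sin T/\Omega_0$ and $|x|=\sin\rho/\Omega_0$, and spatial infinity $i^0$ is the point $T=\rho=0$. We identify $\{T=0,\rho>0\}$ with $\mathbb R^3$; there $\sigma=\jp x^{-1}$. Our models are deformations of the solution of the flat wave equation
\begin{equation}\label{phi0}
\varphi_0=\frac{\jp{t+|x|}-\jp{t-|x|}}{2|x|}=\frac\tau\sigma ,
\end{equation}
whose data are $\varphi=0$, $\Pi=\jp x^{-1}$. The gradients of $\sigma$ and $\tau$ are orthogonal, with squares $(1-\sigma^2)/4$ and $-(1-\tau^2)/4$. Hence
\begin{equation}\label{flat}
g_0^{-1}(d\varphi_0,d\varphi_0)=-\frac{\Omega_0}{8\sigma^4},\qquad
\psi_0:=\frac{\varphi_0-1}{\Omega_0}=-\frac1{2\sigma(\sigma+\tau)} .
\end{equation}

We shall work in the punctured slab $\mathcal S=([0,4]\times S^3)\setminus\{i^0\}$ and in its subsets $\mathcal D_j=\{T\le j\rho\}$, $j=2,3$. On $\mathcal D_3$ the functions $\rho$, $\sigma$ and $\sigma+\tau$ are comparable, and $\psi_0$ is smooth. Tensors are measured with the Riemannian metric $g_0+2dT^2$, which is parallel for $\nb$. We write $X=O_\nu(\alpha)$ if $|\nb^jX|\le C\alpha\,\sigma^{\nu-j}$ for $j\le8$.

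\subsection{A spherical solution near spatial infinity}

Let $U=\tan\frac{\rho+T}2$ and $V=\tan\frac{\rho-T}2$, so that $\Omega_0=2UV/(\jp U\jp V)$. For the metric
\[
\tilde g=\frac{4r_Ur_V}{\kappa}\,dU\,dV+r^2d\omega^2,\qquad \kappa=1-\frac{2m}r,
\]
equations (\ref{E}) reduce to the standard system (see \cite{LOY})
\begin{gather}
r_{UV}=S,\qquad (r\varphi)_{UV}=S\varphi,\qquad S=\frac{2m\,r_Ur_V}{\kappa r^2},\label{ss1}\\
m_U=\frac{\alpha\kappa r^2\varphi_U^2}{2r_U},\qquad m_V=\frac{\alpha\kappa r^2\varphi_V^2}{2r_V}.\label{ss2}
\end{gather}
We solve it on a domain that reaches beyond null infinity, $UV=0$:
\[
\mathcal Q=\{U\le1,\ V\le1,\ 2U+V\ge0,\ U+2V\ge0\}\setminus\{(0,0)\}.
\]
We look for a solution of the form
\begin{equation}\label{ans}
r=\frac1{2U}+\frac1{2V}+f,\qquad r\varphi=\frac{\jp V}{2V}-\frac{\jp U}{2U}+k .
\end{equation}
For $f=k=m=0$ this is (\ref{phi0}). Let $X_\nu$ be the space of functions on $\mathcal Q$ with norm $\sum_{i+j\le12}\sup\,(U+V)^{i+j-\nu}|\partial_U^i\partial_V^j(\cdot)|$, and let $m_0(r)=(r-\arctan r)/2$.

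\begin{lemma}\label{L1}
There are smooth $f,k,m$ on $\mathcal Q$ that solve (\ref{ss1})--(\ref{ans}) where $UV\ne0$, with $m(1,1)=\alpha m_0(1)$. They are $O(\alpha)$ in $X_{-1}$, and the first derivatives of $f,k$ are $O(\alpha)$ in $X_{-2}$. Under $U\leftrightarrow V$, $r$ and $m$ are even and $\varphi$ is odd.
\end{lemma}

\begin{proof}
Define
\begin{gather*}
\varrho=UVr=\tfrac12(U+V)+UVf,\qquad \zeta=Ur\varphi_U,\qquad\theta=Vr\varphi_V,\\
A=-U^2r_U=\tfrac12-U^2f_U,\qquad B=-V^2r_V=\tfrac12-V^2f_V .
\end{gather*}
Then $\kappa=1-2mUV/\varrho$ and
\begin{equation}\label{reg}
S=\frac{2mAB}{\kappa\varrho^2},\qquad m_U=-\frac{\alpha\kappa\zeta^2}{2A},\qquad m_V=-\frac{\alpha\kappa\theta^2}{2B}.
\end{equation}
From (\ref{ans}) we get
\begin{gather}
\frac{\varphi-1}V=\frac1\varrho\left(U\,\frac{\jp V-1}{2V}-\frac{\jp U+1}2+U(k-f)\right),\label{div}\\
\theta=\frac{\varphi-1}{2V}+\frac{1-\jp V^{-1}}{2V}+V(k_V-\varphi f_V),\nonumber
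\end{gather}
and the mirror formulae for $(\varphi+1)/U$ and $\zeta$. All these expressions are regular at $UV=0$. Take $(f,k,m)$ in a small fixed ball for the norms in the statement. Then $A^{\pm1},B^{\pm1},\kappa^{\pm1},\varphi\in X_0$ and $\varrho^{-1},\theta,\zeta\in X_{-1}$ are bounded Lipschitz functions of $(f,k,m)$.

If $(U,V)\in\mathcal Q$, then $[U,1]\times[V,1]\subset\mathcal Q$. The operators $I_U=\int_1^UdU'$ and $I_V=\int_1^VdV'$ are bounded from $X_\nu$ to $X_{\nu+1}$ for $\nu<-1$, because $\int_U^1(U'+V)^{\nu-j}dU'\le C(U+V)^{\nu-j+1}$ for $j\ge0$.

On $V=1$, with $f=k=0$, the equation for $m_U$ is a regular linear ordinary equation on $[-\frac12,1]$. Let $m_1(U)=O(\alpha)$ be its solution with $m_1(1)=\alpha m_0(1)$. Consider the map
\[
m'=m_1-\alpha I_V\frac{\kappa\theta^2}{2B},\qquad S'=\frac{2m'AB}{\kappa\varrho^2},\qquad f'=I_UI_VS',\qquad k'=I_UI_V(S'\varphi).
\]
Here $m'\in X_{-1}$ and $S'\in X_{-3}$, so the size and the Lipschitz constant of the map are $O(\alpha)$. It therefore has a unique fixed point in the ball. The fixed point is smooth, since $f$, $k$, their first derivatives and $m$ solve a semilinear Goursat problem with smooth coefficients and data.

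It remains to check the equation for $m_U$. Let $Z$ be the difference of its two sides. The other equations give
\[
(r\varphi_U)_V=-r_U\varphi_V,\quad (r\varphi_V)_U=-r_V\varphi_U,\quad
\Big(\frac\kappa{r_V}\Big)_U=-\frac{2m_U}{rr_V},\quad \Big(\frac\kappa{r_U}\Big)_V=-\frac{2m_V}{rr_U}.
\]
From these, $Z_V=-\alpha(r\varphi_V^2/r_V)Z=\alpha UV\theta^2Z/(\varrho B)$. The coefficient is regular and $Z=0$ on $V=1$, so $Z=0$. Consequently the mirror image of the solution is also a fixed point, and the parity follows from uniqueness.
\end{proof}

\subsection{The reference data}

By parity, the solution of Lemma \ref{L1} induces on $U=V=1/|x|$ the data $h=dr^2/\kappa+r^2d\omega^2$, $K=0$, $\varphi=0$ and $\Pi=\jp x^{-1}(1+O(\alpha))$. For data of this form (\ref{con}) reduces to $dm/dr=\alpha r^2\Pi^2/2$. Our choice of $m(1,1)$ then gives $m=\alpha m_0(|x|)+O(\alpha^2)$ on bounded subsets of $|x|\ge1$, together with its derivatives.

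Fix a smooth cut-off $\chi(\rho)$, equal to $1$ for $\rho\le\frac16$ and to $0$ for $\rho\ge\frac13$. Define on $\mathbb R^3$
\begin{gather*}
r_\alpha=|x|+\chi f,\qquad m_\alpha=\chi m+(1-\chi)\,\alpha m_0(|x|),\\
h_\alpha=\frac{dr_\alpha^2}{1-2m_\alpha/r_\alpha}+r_\alpha^2\,d\omega^2 .
\end{gather*}
This metric is smooth at the origin, and
\[
R[h_\alpha]=\frac4{r_\alpha^2}\frac{dm_\alpha}{dr_\alpha}=\frac{2\alpha}{\jp x^{2}}\,(1+O(\alpha))>0 .
\]
The reference data are
\begin{equation}\label{ref}
\DD_\alpha=\big(h_\alpha,\ 0,\ 0,\ (R[h_\alpha]/2\alpha)^{1/2}\big).
\end{equation}
They solve (\ref{con}) and agree with the data of Lemma \ref{L1} for $\rho\le\frac16$. On compact sets they differ from the data of (\ref{phi0}) by $O(\alpha)$ in $C^7$.

\section{Regularity of the metric}

\subsection{Conformal equations}

Write $g=\Omega^2\tilde g$ and $\varphi=1+\Omega\psi$. From now on indices are moved with $g$. Let $L_{ab}=\frac12(R_{ab}-\frac16Rg_{ab})$ be the Schouten tensor of $g$ and $C_{abcd}$ its Weyl tensor, and put
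\[
\Omega_a=\nabla_a\Omega,\quad s=\frac{\Omega_a\Omega^a}{2\Omega},\quad d_{abcd}=\frac{C_{abcd}}\Omega,\quad \psi_a=\nabla_a\psi,\quad\psi_{ab}=\nabla_a\nabla_b\psi .
\]
We collect the unknowns in $w$ and assign an order $\nu_I$ to each component $w_I$:
\[
\begin{array}{c|ccccccccc}
w_I&g_{ab}&\Omega&\Omega_a&s&L_{ab}&d_{abcd}&\psi&\psi_a&\psi_{ab}\\ \hline
\nu_I&0&2&1&0&-2&-4&-2&-3&-4
\end{array}
\]
Both $\varphi_a=\psi\Omega_a+\Omega\psi_a$ and the physical Schouten tensor $\tilde L_{ab}=\alpha(\varphi_a\varphi_b-\frac16g_{ab}\varphi_c\varphi^c)$ are polynomial in $w$ and $g^{-1}$.

Let $w_0$ be the value of $w$ for $(g_0,\Omega_0,\psi_0)$. Let $w_s$ be its value for the solution of Lemma \ref{L1} with $\Omega=\Omega_0$, on $\mathcal D_3\cap\{\rho\le\frac13\}$, a region that projects into $\mathcal Q$. We claim that $w_s$ is smooth across $\Omega_0=0$ and that
\begin{equation}\label{ws}
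(w_s-w_0)_I=O_{\nu_I}(\alpha).
\end{equation}
Indeed, its metric is
\[
\frac{4AB}\kappa\,(-dT^2+d\rho^2)+\Big(\frac{2\varrho}{U+V}\Big)^2\sin^2\!\rho\,d\omega^2 ,
\]
and $s=\kappa(\cos T+\cos\rho)/(8AB)$. The claim for $\psi$ follows from (\ref{div}), since $U$ is comparable to $\sigma$. For $d_{abcd}$, note that the metric is conformal to the product of $\gamma=4AB\,dU\,dV/(\kappa\varrho^2)$ and $d\omega^2$. The Weyl tensor $C^a{}_{bcd}$ of such a product is $1+\mathcal K$ times a fixed expression linear in $\gamma$ and $d\omega^2$, where $\mathcal K$ is the Gaussian curvature of $\gamma$. That expression is $O_{-2}(1)$. Equations (\ref{ss1}), (\ref{ss2}) give $\frac12(\log|r_Ur_V/\kappa|)_{UV}=-S/r-\alpha\varphi_U\varphi_V$, and hence
\[
1+\mathcal K=UV\Big(\frac{6m}\varrho+\frac{\alpha\kappa\theta\zeta}{AB}\Big).
\]
Thus $d_{abcd}=O_{-4}(\alpha)$. The other components are obtained by differentiation.

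Define on $\mathcal D_3$ the approximate solution $\bar w=w_0+\chi(w_s-w_0)$, with metric $\bar g$. Let $\Delta^a_{bc}[g]$ be the tensor that relates $\nabla$ to $\nb$. We impose the gauge
\begin{equation}\label{gauge}
R[g]=\bar R:=R[\bar g],\qquad g^{bc}\Delta^a_{bc}[g]=H^a:=\bar g^{bc}\Delta^a_{bc}[\bar g].
\end{equation}
We call $w$ \emph{geometric} on a region where $\Omega\neq0$ if $(\Omega^{-2}g,1+\Omega\psi)$ solves (\ref{E}), the gauge (\ref{gauge}) holds, and the other components of $w$ have the meaning given above.

\begin{lemma}\label{L2}
Every geometric $w$ satisfies a system
\begin{equation}\label{wave}
g^{ab}\nb_a\nb_bw_I=Q_I ,
\end{equation}
where $Q_I$ is a polynomial in $\alpha$, $w$, $\nb w$, $g^{-1}$, the curvature of $g_0$, $H$, $\nb H$, $\bar R$, $\nb\bar R$ and $\nb^2\bar R$. Each monomial of $Q_I$ has order $\nu_I-2$, if $\nb$ and $H$ count as $-1$ and the two background curvatures as $-2$.
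\end{lemma}

\begin{proof}
The conformal transformation laws of the Schouten tensor and of $\Box-R/6$, together with the Bianchi identity, give
\begin{gather}
\nabla_a\Omega_b=\Omega(\tilde L_{ab}-L_{ab})+s\,g_{ab},\qquad \nabla_as=(\tilde L_{ab}-L_{ab})\Omega^b,\label{c1}\\
\nabla_aL_{bc}-\nabla_bL_{ac}=\Omega^ed_{ecab}+\Omega J_{abc},\qquad \nabla^ed_{ecab}=J_{abc},\label{c2}\\
\Box\psi=\big(\tfrac16\bar R-\tfrac13\alpha\,\varphi_a\varphi^a\big)\psi ,\label{c3}
\end{gather}
where $\Omega J_{abc}=\tilde\nabla_a\tilde L_{bc}-\tilde\nabla_b\tilde L_{ac}$. We first show that $J$ is polynomial.

For a covector $X$ and a symmetric tensor $Y$, let $X\diamond Y$ be the trace-free part of $X_bY_{ac}-X_aY_{bc}$. Then $X\diamond g=0$ and $X\diamond(X\otimes X)=0$. Using $\tilde\Box\varphi=0$ we find $\Omega J=\alpha\,d\varphi\diamond\tilde\nabla\tilde\nabla\varphi$. Modulo multiples of $g$,
\[
\tilde\nabla_a\tilde\nabla_b\varphi\equiv\Omega\big(\psi_{ab}+\psi(\tilde L_{ab}-L_{ab})\big)+2(\Omega_a\psi_b+\psi_a\Omega_b)+\frac{2\psi}\Omega\,\Omega_a\Omega_b .
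\]
Polarization gives $X\diamond(X\otimes X'+X'\otimes X)=-X'\diamond(X\otimes X)$. Therefore all terms without a factor $\Omega$ cancel, and
\[
J=\alpha\,d\varphi\diamond\big(\nabla\nabla\psi+\psi(\tilde L-L)\big)-2\alpha\,d\Omega\diamond(d\psi\otimes d\psi).
\]

We now obtain a wave equation for each unknown. Whenever derivatives are commuted, the Riemann tensor is expressed through $\Omega d_{abcd}$ and $L_{ab}$.
\begin{itemize}
\item For $\Omega$ use $\Box\Omega=\nabla^a\Omega_a$. For $\Omega_a$ and $s$ take the divergence of (\ref{c1}).
\item For $L_{ab}$ take the divergence of the first equation in (\ref{c2}) and use $\nabla^aL_{ac}=\frac16\nabla_c\bar R$.
\item In four dimensions the second equation in (\ref{c2}) expresses $\nabla_{[e}d_{ab]cd}$ linearly in $J$. The divergence of that expression gives $\Box d_{abcd}$.
\item For $\psi$, $\psi_a$, $\psi_{ab}$ use (\ref{c3}) and its first two derivatives. By (\ref{c1}), $\nabla_a\varphi_b$ is polynomial in $w$, so only first derivatives of $w$ appear in the sources.
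\item For $g$ use $R_{ab}=2L_{ab}+\frac16\bar Rg_{ab}$, whose principal part in the gauge (\ref{gauge}) is $-\frac12g^{cd}\nb_c\nb_dg_{ab}$.
\end{itemize}
On replacing $\Box$ by $g^{ab}\nb_a\nb_b$, second derivatives of $g$ enter only through $g^{ab}\nb_a\Delta^c_{bd}$. This equals $\nb_dH^c-R^c{}_d$ up to terms containing at most first derivatives of $g$, so it has the required form. Finally, (\ref{c1})--(\ref{c3}) are homogeneous for the stated orders, and each step preserves homogeneity.
\end{proof}

By continuity across $\Omega_0=0$, $\bar w$ solves (\ref{wave}) exactly for $\rho\le\frac16$. Elsewhere it does so with an error $O(\alpha)$, because $w_0$ is a solution for $\alpha=0$.

\begin{lemma}\label{L3}
On a spacelike hypersurface $\Sigma$ let there be given a smooth solution of (\ref{con}), the values of $\Omega>0$ and of its transversal derivative, and a lapse and shift for $g$. Near each point of $\Sigma$ there is a geometric $w$ that induces these data. The values of $w$ and $\nb w$ on $\Sigma$ are algebraic expressions in at most three derivatives of the data.

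In particular, a smooth solution of (\ref{wave}) with $\Omega>0$ that is geometric on one side of $\Sigma$ is geometric near $\Sigma$.
\end{lemma}

\begin{proof}
Take a local solution $(\tilde g,\varphi)$ of (\ref{E}) with the given data \cite{CBG}. We need a function $\Omega$ and a map $\Psi$ into the cylinder for which (\ref{gauge}) holds. The first condition is $6\tilde\Box\Omega=\tilde R\,\Omega-(\bar R\circ\Psi)\,\Omega^3$. The second is the wave map equation for $\Psi$ with respect to $\Omega^2\tilde g$, with source $-H\circ\Psi$. Together they form a semilinear wave system on $\tilde g$, which is locally solvable. The lapse and shift fix the transversal derivative of $\Psi$.

In this gauge the transversal derivatives of the lapse and shift follow from (\ref{gauge}). Moreover, $\Omega$ and $\varphi$ satisfy wave equations, and so does $g$, with $\nabla\nabla\Omega$ in its source. These determine all transversal derivatives recursively. For the last statement, (\ref{E}) and (\ref{gauge}) hold on $\Sigma$ to all orders by continuity. The given solution therefore has the Cauchy data of a geometric one, and the two agree by uniqueness for (\ref{wave}).
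\end{proof}

Given $\DD$, we apply Lemma \ref{L3} on $T=0$ with $\Omega=\Omega_0$, $\partial_T\Omega=0$ and the lapse and shift of $\bar g$. This provides Cauchy data for (\ref{wave}). For $\DD=\DD_\alpha$ they equal those of $\bar w$ when $\rho\le\frac16$, and differ from them by $O(\alpha)$ elsewhere.

\subsection{Global estimates}

Set $\eta=\alpha+\|\DD-\DD_\alpha\|$.

\begin{lemma}\label{L4}
If $n$ is large and $\eta$ is small, (\ref{wave}) has a $C^2$ solution on $\mathcal D_2$ with these Cauchy data, and
\begin{equation}\label{est}
|\nb^j(w-w_0)_I|\le C\eta\,\sigma^{\nu_I-j},\qquad j\le2 .
\end{equation}
The metric $g$ extends to $\mathcal S$, uniformly close to $g_0$. The solution is smooth near every point whose causal past has compact closure in $\mathcal S$.
\end{lemma}

\begin{proof}
The weight $z=T+(T^2+\sigma^2)^{1/2}$ is smooth on $\mathcal S$ and comparable to $\sigma$ on $\mathcal D_3$. It satisfies $|\nb^jz|\le C_jz^{1-j}$ and $\partial_Tz\ge1$, and its spatial gradient has length at most $\frac12$.

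Put $y_I=z^{-\nu_I}(w-\bar w)_I$. By (\ref{ws}) and the homogeneity in Lemma \ref{L2}, equation (\ref{wave}) becomes
\begin{equation}\label{y}
z^2g^{ab}\nb_a\nb_by=G(\,\cdot\,,y,z\nb y)+e .
\end{equation}
Here $G(\,\cdot\,,0,0)=0$. For small arguments, $G$ has uniformly bounded derivatives, up to the fifth order, with respect to those arguments and to $z\nb$. The error $e$ is supported in $\rho\ge\frac16$ and is $O(\alpha)$ in $C^4$.

Multiply $G$, $e$ and $g^{-1}-g_0^{-1}$ by a smooth function of $T/\rho$ that equals $1$ for $T\le2\rho$ and $0$ for $T\ge\frac52\rho$. This gives an equation on all of $\mathcal S$ with the same properties, unchanged on $\mathcal D_2$. Multiply also the Cauchy data of $y$ by $1-\chi(i\rho)$, with $i$ a large integer. The solution for the truncated data vanishes near $i^0$. The standard theory of quasilinear wave equations \cite{Hor} therefore applies: a smooth solution exists as long as $y$ stays small and its $C^2$ norm stays bounded.

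Let $Y_j=z^j\nb^jy$, and assume on an initial time interval that $\sum_{j\le3}|Y_j|\le c_0$, with $c_0$ a small fixed constant. Define
\[
\mathsf e=\sum_{j\le4}\big(|\nb Y_j|^2+z^{-2}|Y_j|^2\big).
\]
Differentiate (\ref{y}) up to four times. Apart from those coming from $e$, the lower order terms are bounded multiples of products of $Y_0,\dots,Y_5$, each with at least one factor and at most one factor $Y_4$ or $Y_5$. Thus
\[
|g^{ab}\nb_a\nb_bY_j|\le Cz^{-1}\mathsf e^{1/2}+C\alpha\,\mathbf 1_{\rho\ge1/6},\qquad j\le4 .
\]
Consider the current
\[
\mathcal P^a=\sum_{j\le4}\Big[-g^{ab}\,\nb_bY_j\cdot\nb_TY_j+\tfrac12\delta^a_T\big(g^{bc}\,\nb_bY_j\cdot\nb_cY_j+z^{-2}|Y_j|^2\big)\Big].
\]
Since $g$ is close to $g_0$ and $|\nb g|\le C/z$, the component $\mathcal P^T$ is comparable to $\mathsf e$, and
\[
\mathcal P^a\nb_az\ge c\,\mathsf e,\qquad \nb_a\mathcal P^a\le Cz^{-1}\mathsf e+C\alpha^2\mathbf 1_{\rho\ge1/6}.
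\]
Hence, for any $N$ and with constants independent of it,
\[
\nb_a(z^{-2N}\mathcal P^a)\le(C-2Nc)\,z^{-2N-1}\mathsf e+C\alpha^2z^{-2N}\mathbf 1_{\rho\ge1/6}.
\]
Fix $N\ge1$ so large that the first term is non-positive. Then $E(T)=\int_{S^3}z^{-2N}\mathsf e$ obeys
\[
E(T)\le C\big(E(0)+\alpha^2\big),\qquad 0\le T\le4 .
\]

By Lemma \ref{L3} and (\ref{y}), $E(0)$ involves at most seven derivatives of $\DD$. The coefficients are bounded by a fixed power of $\sigma^{-1}=\jp x$. We choose $n$ large enough to absorb this power and the weight $z^{-2N}$. Then $E(0)\le C\eta^2$, uniformly in $i$. The Sobolev inequality on spatial balls of radius $cz$, with $z^{-3}\le Cz^{-2N-2}$, gives
\[
\sum_{j\le3}|Y_j|\le CE^{1/2}\le C\eta .
\]
For small $\eta$ this improves the assumption. The truncated solutions therefore exist on $\mathcal S$ and satisfy this bound.

A subsequence converges in $C^2_{\rm loc}$ as $i\to\infty$, and the limit satisfies (\ref{est}). If the causal past of a point stays away from $i^0$, so do those of nearby points. By uniqueness in domains of dependence, the limit then agrees there with a truncated solution, and so it is smooth.
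\end{proof}

\subsection{The physical region}

Let $M$ be the union of all open subsets of $\mathcal S$ that lie in $\mathcal D_2$, contain the chronological past of each of their points, and on which $\Omega>0$ and $w$ is smooth and geometric. By Lemma \ref{L3}, $M$ contains a neighbourhood of $T=0$. We must show that $M$ ends only where $\Omega$ vanishes. For this we use
\[
F=W\Omega,\qquad W=(\sigma+\tau)^{-3/2}.
\]

\begin{lemma}\label{L5}
On $M$ the gradient of $F$ is timelike, and $F$ decreases towards the future. For every $c>0$ the set $M\cap\{F\ge c\}$ is compact, and $T<4$ on $M$.
\end{lemma}

\begin{proof}
On $M$ we have $g^{-1}(dF,dF)=\Omega\mathcal F$, where
\[
\mathcal F=2sW^2+2W\Omega^a\nabla_aW+\Omega\,\nabla^aW\nabla_aW .
\]
For $w_0$ we have $dF=W\big((\sigma+3\tau)\,d\sigma-(3\sigma+\tau)\,d\tau\big)$, which gives
\[
\mathcal F_0=-\frac{8+\sigma^2+6\sigma\tau+\tau^2}{8(\sigma+\tau)^3}.
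\]
By (\ref{est}), $\mathcal F=\mathcal F_0(1+O(\eta))<0$ on $\mathcal D_2$. Also $\partial_TF<0$ at $T=0$, and each point of $M$ is joined to $T=0$ by a $T$-line in $M$. This proves the first statement.

The estimate (\ref{est}) has three further consequences.
\begin{itemize}
\item We have $|F|\le C\sigma^{1/2}$, so $\mathcal D_2\cap\{F\ge c\}$ is compact.
\item On the side $T=2\rho$ we have $\rho\le2$ and $\Omega_0=2\sigma^2(1-4\cos^2\frac\rho2)\le-\sigma^2/3$. Hence $\Omega<0$ there.
\item On the top $T=4$ we have $\partial_T\tau<0$, and hence $\partial_TF>0$. Thus the closure $\overline M$ does not meet the top.
\end{itemize}

Suppose that $F>0$ somewhere on $\overline M\setminus M$. By compactness, $F$ attains its maximum over this set at some point $P$, which is interior to $\mathcal D_2$. By continuity $dF$ is timelike at $P$. The chronological past of $P$ lies in $M$, so its causal past lies in the compact set $\mathcal D_2\cap\{F\ge F(P)\}$. By Lemma \ref{L4}, $w$ is smooth near $P$.

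In a small neighbourhood of $P$ the region $F>F(P)$ is connected, meets $M$ and avoids $\overline M\setminus M$. It therefore lies in $M$. Lemma \ref{L3}, applied to the spacelike hypersurface $F=F(P)$, shows that $w$ is geometric near $P$. We may then add to $M$ the chronological past of a point slightly to the future of $P$. This gives $P\in M$, a contradiction. Hence $M\cap\{F\ge c\}=\overline M\cap\{F\ge c\}$ is compact.
\end{proof}

A causal curve followed to the past from a point of $M$ stays in one of these compact sets until it reaches $T=0$. So $(M,\Omega^{-2}g,1+\Omega\psi)$ is a future development of $\DD$.

\subsection{The fluid and the curvature}

On $M$ we have
\begin{equation}\label{mu}
\mu=\alpha\,\Omega^3\mathcal N,\qquad \mathcal N=-\big(2s\psi^2+2\psi\,\Omega^a\psi_a+\Omega\,\psi^a\psi_a\big).
\end{equation}
The function $\mathcal N$ contains no negative power of $\Omega$. By (\ref{flat}) and (\ref{est}),
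\[
\mathcal N=\frac{1+O(\eta)}{8\sigma^4}>0 .
\]
Thus $d\varphi$ is timelike throughout $M$, however close one comes to infinity. Since $\Pi>0$, $\varphi$ increases towards the future.

Take a $g$-orthonormal frame $e_a$ with bounded components. The frame $\Omega e_a$ is orthonormal for $\tilde g$, and in it the components of the physical Riemann tensor are bounded by
\begin{equation}\label{curv}
C\Omega^2\big(\Omega\,|d_{abcd}|+|\tilde L_{ab}|\big)\le C\Omega^2\sigma^{-2}\le C\Omega .
\end{equation}

The wave equation for $\varphi$ says that $\sqrt\mu\,u$ is divergence-free, so $\Theta=-\frac12u(\log\mu)$. By (\ref{mu}),
\[
\Theta=\Big(\frac\Omega{\mathcal N}\Big)^{1/2}\frac{2+\sigma^2}{4\sigma^2}\,\mathcal B,\qquad
\mathcal B=\frac{2\sigma^2}{2+\sigma^2}\big(6s\psi+3\,\Omega^a\psi_a+\varphi^a\nabla_a\log\mathcal N\big).
\]
For $w_0$ the first two terms in the bracket add up to $\frac32\varphi_0$ and the last is $\varphi_0(1-\sigma^2)/\sigma^2$, so that $\mathcal B=\varphi_0$. In general (\ref{est}) gives
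\begin{equation}\label{B}
|\varphi-\varphi_0|+|\mathcal B-\varphi_0|+\sigma|d(\mathcal B-\varphi_0)|\le C\eta .
\end{equation}

\section{Geodesic completeness}

It is convenient to take $F$ itself as conformal factor. Let $\hat g=F^2\tilde g=W^2g$, with Schouten tensor $\hat L$. The first equation in (\ref{c1}) holds for any conformal factor, so on $M$
\begin{equation}\label{hess}
\hat\nabla_a\hat\nabla_bF=F(\tilde L_{ab}-\hat L_{ab})+\hat s\,\hat g_{ab},\qquad
\hat s=\frac{\hat g^{-1}(dF,dF)}{2F}=\frac{\mathcal F}{2W^3}.
\end{equation}

Consider a future-directed causal geodesic of $\tilde g$ in $M$, starting at $T=T_0>0$. Let $\ell\ge0$ be its affine parameter, and let $-\delta$ be the square of its tangent, with $\delta=0$ or $1$. In this section the constants may depend on the geodesic. For $T\ge T_0$ the fields $\hat g$, $\hat g^{-1}$, $\hat L$, $\tilde L$, $F$, $dF$ and $\hat s$ are bounded, and $\hat s\le-c$.

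Let a dot denote $F^{-2}d/d\ell$, and let $v$ be the corresponding tangent vector. The geodesic equations become
\[
\hat g(v,v)=-\delta F^{-2},\qquad \hat\nabla_vv=\delta F^{-3}\hat\nabla F .
\]
Put $q=-\dot F>0$. From (\ref{hess}),
\begin{equation}\label{q}
\dot q=-F(\tilde L-\hat L)(v,v)-\delta\hat sF^{-2}\le CF\dot T^2+C\dot\ell ,
\end{equation}
because the components of a causal vector are bounded by $C\dot T$.

For small $c>0$ the covector $dF+cF\,dT$ has square $2\hat sF+O(cF)<0$. It is therefore timelike, with the same orientation as $dF$. Evaluating it on $v$ we obtain
\begin{equation}\label{Tdot}
cF\dot T\le q .
\end{equation}
Now (\ref{q}) reads $\dot q\le Cq\dot T+C\dot\ell$. Since $T\le4$, Gronwall's inequality yields $q\le C(1+\ell)$. But $q=d(1/F)/d\ell$, and so
\[
F\ge c\,(1+\ell)^{-2}.
\]
On a bounded interval of $\ell$ the geodesic thus remains in a compact subset of $M$, by Lemma \ref{L5}. Its tangent is bounded there by (\ref{Tdot}). Hence it can be continued to all $\ell>0$.

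By \cite{CBG}, $M$ embeds in the maximal development of $\DD$. Every point to the future of the initial surface lies on a timelike geodesic that starts on that surface. These geodesics are complete in $M$, so $M$ is the whole future half of the maximal development.

The past half is obtained from the data $(h,-K,-\varphi,\Pi)$, which solve (\ref{con}) and lie at the same distance from $\DD_\alpha$. The results of the previous section apply to it after reversing time and the sign of $\varphi$. Since every inextendible causal geodesic crosses the initial surface, parts (a) and (b) of the theorem are proven.

A future-inextendible causal curve leaves every compact subset of $M$, because $T$ is a bounded time function. Along it, therefore, $F\to0$ and $\Omega\to0$. With (\ref{curv}) this proves (c). It also gives $\varphi=1+\Omega\psi\to1$, and likewise $\varphi\to-1$ towards the past. As $\varphi$ is strictly increasing along causal curves, (d) follows.

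By (\ref{B}) and its time reverse, $\Theta$ has the sign of $\varphi$ wherever $|\varphi|\ge\frac12$. At a zero of $\Theta$ in $M$ we have $|\varphi_0|\le C\eta$. There $\sigma\,d\varphi_0$ is uniformly timelike, its square being $-(1-\varphi_0^2)/4$, and $\partial_T\varphi_0>0$. By (\ref{B}), $d\Theta$ is timelike at such a point and $\Theta$ increases towards the future. The same holds in the past half. So along every inextendible causal curve $\Theta$ begins negative, ends positive and can only cross zero upwards. It has exactly one zero, which proves (e).

It remains to produce models without symmetry. Formula (\ref{ref}) solves the constraints for any metric $h$ of positive scalar curvature in place of $h_\alpha$. Take
\[
h=\big(1+\lambda\chi_0\,(x_1^4+2x_2^4+3x_3^4)\big)^4h_\alpha ,
\]
where $\chi_0$ is smooth, has compact support and equals $1$ near the origin. As $\lambda\to0^+$ the corresponding data tend to $\DD_\alpha$. Near the origin,
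\[
R[h]=2\alpha-\sum_{j=1}^3(2\alpha+96j\lambda)\,x_j^2+O(|x|^4).
\]
A Killing vector of $h$ preserves $R[h]$, so it vanishes at this non-degenerate critical point. Its derivative there is an antisymmetric matrix that commutes with a Hessian having distinct eigenvalues, so it vanishes too. Hence $h$ has no non-zero Killing vector.

A Killing vector of the development preserves the Ricci tensor, and with it $u$ and $\Theta$. For these data $K=0$ and $\varphi=0$, so by (e) the set $\Theta=0$ is the initial surface. The Killing vector is therefore tangent to that surface and vanishes on it. A Killing vector that vanishes on a hypersurface is zero. This completes the proof of the theorem. \hfill$\square$

\section{Discussion}

The models obtained here share the properties that make the cylindrical solution of \cite{FJ} singularity-free: completeness of the causal geodesics, regular curvature invariants and global hyperbolicity. They also have a positive density and a single bounce. The new point is that these properties survive every small perturbation of the irrotational data in the sense of (\ref{norm}). Absence of singularities in a stiff fluid universe is therefore due neither to symmetry nor to fine tuning of the data. Already the time-symmetric members of the open set are parametrized by an arbitrary small, rapidly decaying perturbation of the spatial metric.

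The dominant energy condition holds, and $\tilde R_{ab}v^av^b=2\alpha(v^a\varphi_a)^2>0$ for every non-zero causal vector. So the strong energy and generic conditions hold as well. The singularity theorems \cite{HE} then imply that none of these spacetimes contains a closed trapped surface. On the initial surface the density behaves as $\alpha/(1+|x|^2)$. The total mass is infinite but the mean density is zero, in agreement with Senovilla's results on spatial averages \cite{Seno2}.

The result has definite limits. The fluid is stiff and irrotational, its field is weak, and the perturbations must decay as a large power $n$ of the distance, which we have not tried to optimize. Nothing is asserted about the stability of the cylindrical models themselves. Whether open sets of non-singular models exist with vorticity, or for radiation, is left open.

\end{document}
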